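\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Sco}[Th]{Scholium}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\Z_p}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Sha}{\mathrm{Sha}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
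\DeclareMathOperator{\rk}{rk}

\title{\bf An Iwasawa formula for all finite layers\\ of a $\Z_p^d$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Résumé.} Nous établissons une formule asymptotique pour la $p$-partie des groupes de Tate--Chafarevitch d'une variété abélienne ordinaire dans une $\Z_p^d$-extension, sans hypothèse sur les rangs de Mordell--Weil ni sur le module de Selmer. Elle vaut uniformément pour toutes les sous-extensions finies et s'applique aussi aux nombres de classes.
\medskip

\noindent{\bf Abstract.} We prove an asymptotic formula for the $p$-primary Tate--Shafarevich groups, taken modulo their divisible subgroups, of an ordinary abelian variety in a $\Z_p^d$-extension of a number field. The Mordell--Weil ranks may grow, and the Selmer module need not be torsion. The formula holds uniformly for all finite subextensions, and so does its analogue for class numbers. Both come from a theorem on the torsion in the coinvariants of an arbitrary noetherian Iwasawa module under an arbitrary open subgroup.\par}

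\section*{Introduction}

In a $\Zp$-extension of a number field, the exponent of $p$ in the class number of the $n$-th layer is $\mu p^n+\lambda n+\nu$ for large $n$. This theorem of Iwasawa \cite{Iw} has been extended in two directions.

For a $\Z_p^d$-extension $K_\infty/K$ with group $\Ga$, Cuoco and Monsky \cite{CM} showed that the exponent of $p$ in the class number of the fixed field $K_n$ of $\Ga^{p^n}$ has the form
\begin{equation}\label{CMformula}
\mu\,p^{dn}+\lambda\,n\,p^{(d-1)n}+O\big(p^{(d-1)n}\big).
\end{equation}
For $d=1$, on the other hand, Mazur's control theorem \cite{Ma} carries Iwasawa's formula over to Tate--Shafarevich groups with ordinary reduction. This is done in \cite[Theorem 1.10]{Gr2} when the dual Selmer module is torsion, and by Lee \cite{Le} without that assumption.\medskip

We treat here the problem that combines the two: the growth of Tate--Shafarevich groups in a $\Z_p^d$-extension. The obstacle is the rank. The general estimate of \cite[\S3]{CM} concerns torsion modules whose coinvariants have $\Zp$-rank $O(p^{(d-2)n})$, and this condition fails in the most familiar example. For an elliptic curve over $\Q$ and the $\Z_p^2$-extension of an imaginary quadratic field satisfying the Heegner hypothesis, the rank over $K_n$ is at least $p^n-O(1)$, by Cornut \cite{Co} and Vatsal \cite{Va}.

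There is a second problem, which arises already for class numbers. When $d\ge2$, the $K_n$ are very special among the finite subextensions of $K_\infty/K$. Earlier results on the others concern limiting invariants: the boundedness of $\mu$ over all $\Zp$-extensions, studied by Greenberg \cite{Gr1} and proved by Babaĭcev \cite{Ba} and Monsky \cite{Mo2}, and the growth of the invariants in a family, due to Cuoco \cite{Cu}. One would like a single formula, with a single error constant, for every finite layer.\medskip

We solve both problems. Let $A/K$ be an abelian variety with good ordinary reduction at the primes that ramify in $K_\infty$. For a finite subextension $L/K$, let $p^{x(L)}$ be the order of $\Sha(A/L)[p^\infty]$ modulo its maximal divisible subgroup. We prove that there are an integer $\mu\ge0$, finitely many direct factors $H\simeq\Zp$ of $\Ga$ and integers $\lambda_H\ge0$ such that
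\begin{equation}\label{main}
x(L)\ \approx\ [L:K]\,\Big(\mu+\sum_H\lambda_H\,\frac{n_H}{p^{n_H}}\Big),
\end{equation}
where $p^{n_H}$ is the order of the image of $H$ in $\Gal(L/K)$. The sign $\approx$ is made precise in Definition \ref{negl}. It implies in particular that the error is at most $C\,[L:K]\,p^{-e}$ whenever $L\supset K_e$, with $C$ independent of $L$ and $e$. Taking $L=K_n$ gives \eqref{CMformula} for Tate--Shafarevich groups, with no hypothesis on ranks. Taking $e=0$ gives $x(L)=O([L:K])$ for all $L$. Formula \eqref{main} also holds for class numbers, where, as far as we know, its uniformity in $L$ is new as well.\medskip

The first part of the paper is algebraic. As in Jaulent's treatment of non-torsion modules in one variable \cite{Ja}, we replace an infinite module of coinvariants by a finite quotient and compare with an elementary module. In \cite{Ja} the quotient is taken modulo a power of $p$. For a general layer this loses too much, and we divide instead by an element of the group ring whose valuation is adjusted character by character. The part played by the primes $(p,\gamma-1)$, and the use of sums of valuations over characters, come from \cite{CM}. We also need a theorem of Monsky \cite{Mo1} on the values of power series at roots of unity, of which the appendix gives a short proof.

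The second part is arithmetic. For Selmer groups we follow the proof of the control theorem in \cite{Gr2}, keeping track of the dependence on $L$. For class groups we use a module constructed by Kataoka \cite{Ka}, who derives Iwasawa's formula from it and leaves the growth formula for $d\ge2$ aside.

We do not obtain an exact formula, nor do we treat non-ordinary or bad reduction at the ramified primes. Finiteness of $\Sha$ is neither assumed nor proved.

\section*{Main notation}

\noindent{\it Groups and algebras}
\begin{itemize}\setlength\itemsep{0pt}
\item $p$ is any prime, and $v$ is the valuation of $\overline\Q_p$ with $v(p)=1$;
\item $\Ga\simeq\Z_p^d$, with $d\ge1$, is written multiplicatively, and $\La=\Zp[[\Ga]]$;
\item $\widehat\Ga$ is the group of characters $\Ga\to\overline\Q_p^\times$ of finite order, each extended to $\La$;
\item a {\it line} (resp.\ a {\it plane}) is a direct factor of $\Ga$ of rank $1$ (resp.\ $2$);
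\item $\m_H=(p,\gamma-1)$ is the prime of height $2$ attached to the line $H=\gamma^{\Zp}$;
\item $\Sigma=\La\setminus\bigcup_H\m_H$ is the multiplicative set of elements lying in no $\m_H$;
\item $Q$ is a binary quadratic form over $\Zp$ lifting the norm form of $\F_{p^2}/\F_p$.
\end{itemize}

\noindent{\it Finite layers}
\begin{itemize}\setlength\itemsep{0pt}
\item $U$ runs through all open subgroups of $\Ga$, and $G=\Ga/U$, so that $\widehat G\subset\widehat\Ga$;
\item $D_G$ is the image in $G$ of a closed subgroup $D$ of $\Ga$;
\item $H_G\simeq\Z/p^{n_H}$ for a line, and $H_G\simeq\Z/p^{m_H}\times\Z/p^{n_H}$ with $m_H\le n_H$ for a plane;
\item $\len Y=\log_p|Y|$ for a finite $\Zp$-module $Y$;
\item $X_U$ is the module of coinvariants of a noetherian $\La$-module $X$, and $X_U^\tor$ is its $\Zp$-torsion submodule;
\item $t_X(G)=\len X_U^\tor$.
\end{itemize}

\section{The growth theorem for $\La$-modules}

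\subsection{The algebraic setting}

We first fix the size of the error terms.

\begin{Def}\label{negl}
Put $\eps_H(G)=p^{-n_H}$ if $H$ is a line, and $\eps_H(G)=(1+n_H-m_H)\,p^{-n_H}$ if $H$ is a plane. A real function $y$ of $G$ is \emph{negligible} if there are a constant $C$ and a finite set $\cH$ of lines and planes such that
$$|y(G)|\ \le\ C\,|G|\sum_{H\in\cH}\eps_H(G)\qquad\text{for every }G.$$
We write $y\approx y'$ when $y-y'$ is negligible.
\end{Def}

If $U\subset\Ga^{p^e}$, all the $m_H$ and $n_H$ are at least $e$, and therefore
\begin{equation}\label{depth}
\eps_H(G)\le p^{-e}.
\end{equation}

\begin{Lem}\label{count}
Let $D\neq1$ be a closed subgroup of $\Ga$. Then $(G:D_G)$ is negligible. If $D$ has rank at least $2$, so is $(G:D_G)(1+\log_p|D_G|)$.
\end{Lem}

\begin{proof}
The group $D$ contains $H^{p^k}$ for some line $H$ and some $k$, so $|D_G|\ge p^{n_H-k}$. In the second case we may take for $H$ a plane, and then $|D_G|\ge p^{m+n-2k}$, where $m=m_H$ and $n=n_H$. The sequence $(1+s)p^{-s}$ is non-increasing for $s\ge0$, and $1+m+n\le2p^m(1+n-m)$. Hence
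$$\frac{1+\log_p|D_G|}{|D_G|}\le p^{2k}\,\frac{1+m+n}{p^{m+n}}\le2p^{2k}\eps_H(G).\qedhere$$
\end{proof}

Recall next the structure theorem (cf.\ \cite[Ch.~VII, \S4]{Bo}). A noetherian module is pseudo-null if every prime in its support has height at least $2$. A pseudo-isomorphism is a morphism with pseudo-null kernel and cokernel.

\begin{Th}\label{structure}
Every noetherian $\La$-module $X$ admits a pseudo-isomorphism
$$X\longrightarrow P\oplus\bigoplus_{i=1}^s\La/f_i^{k_i}\La,$$
where $P$ is reflexive, the $f_i$ are prime elements and $k_i\ge1$. The ideals $f_i^{k_i}\La$ are determined by $X$ up to order.
\end{Th}

For $f\in\La\setminus p\La$ and a line $H=\gamma^{\Zp}$, let $\ord_H f$ be the exponent of the prime $\gamma-1$ in the image of $f$ in the factorial ring $\F_p[[\Ga]]$. Distinct lines give distinct primes, so $\ord_Hf=0$ for all but finitely many $H$. We call a prime element {\it cyclotomic} if it is associated to $\Phi_{p^j}(\gamma)$, where $\gamma$ generates a line and $\Phi_{p^j}$, $j\ge0$, is a cyclotomic polynomial.

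\begin{Def}\label{param}
Put $k_i^*=k_i-1$ if $f_i$ is cyclotomic, and $k_i^*=k_i$ otherwise. The \emph{parameters} of $X$ are the non-negative integers
$$\mu=\sum_{(f_i)=(p)}k_i,\qquad\lambda_H=\sum_{(f_i)\ne(p)}k_i^*\,\ord_Hf_i\quad(H\text{ a line}).$$
\end{Def}

Finally, a {\it flat} is a set $Z=\{\chi\in\widehat\Ga:\chi|_H=\eta\}$, where $H=H(Z)$ is a direct factor of $\Ga$ of any rank and $\eta$ is a character of $H$ of finite order. Its codimension is the rank of $H$. Clearly
\begin{equation}\label{flatsize}
|Z\cap\widehat G|\le(G:H(Z)_G).
\end{equation}
Write $\Ga=H\times\Ga'$. Then $Z$ is identified with $\widehat{\Ga'}$, and $\eta$ gives a homomorphism $f\mapsto f_Z$ from $\La$ to the domain $\Zp[\eta][[\Ga']]$, with $\chi(f)=\chi(f_Z)$ for $\chi\in Z$. In codimension $1$ its kernel is generated by a cyclotomic prime. The following consequence of Monsky's theorem is proved in the appendix.

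\begin{Prop}\label{flats}
{\rm(i)} Let $M$ be a matrix over $\La$ and $Z_0$ a flat. There are an integer $c\ge0$ and finitely many pairs $(Z,\Delta)$ with the following properties. Each $Z$ is a flat contained in $Z_0$, and $\Delta$ is a minor of $M$ of size $\rk M_Z$ (the minor of size $0$ being $1$). For every $\chi\in Z_0$, one of the pairs satisfies $\chi\in Z$ and $v(\chi(\Delta))\le c$.

{\rm(ii)} For $f\in\La$, the zeros of $f$ in $\widehat\Ga$ form a finite union of flats $Z$ with $f_Z=0$. Outside this union $v(\chi(f))$ is bounded.

{\rm(iii)} If $f\notin p\La$, the $\chi$ with $v(\chi(f))\ge1$ lie in a finite union of flats of codimension $1$. If $f\in\Sigma$, they lie in a finite union of flats of codimension $2$.
\end{Prop}

\subsection{Statement of the theorem and the elementary case}

\begin{Th}[Growth theorem]\label{growth}
Let $X$ be a noetherian $\La$-module with parameters $\mu$ and $\lambda_H$.

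{\rm(i)} There is an integer $c$ such that $p^c|G|$ annihilates $X_U^\tor$ for every $U$.

{\rm(ii)} We have
$$t_X(G)\ \approx\ |G|\,\Big(\mu+\sum_H\lambda_H\,n_H\,p^{-n_H}\Big).$$
\end{Th}

\noindent{\it Remark.} Both kinds of error term occur for modules whose parameters all vanish. For a line $H$, the module $\La/\m_H$ has $t_X(G)=|G|\eps_H(G)$. For a plane $H$ with basis $\sigma,\tau$, take $X=\La/g\La$ with $g=Q(\sigma-1,\tau-1)+p^3\in\Sigma$. Then $\chi(g)\ne0$ and $v(\chi(g))\ge2/|\chi(H)|$ for all $\chi$. For $m_H\le k\le n_H$, at least $p^{m_H+k}/2$ characters of $H_G$ have order $p^k$. It follows that $t_X(G)\ge|G|\eps_H(G)$.\medskip

We begin with an estimate which, for $U=\Ga^{p^n}$, is due to Cuoco and Monsky.

\begin{Lem}\label{sums}
For $f\in\La\setminus p\La$ we have
$$\sum_{\chi\in\widehat G,\ \chi(f)\ne0}v(\chi(f))\ \approx\ |G|\sum_H(\ord_Hf)\,n_H\,p^{-n_H}.$$
\end{Lem}

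\begin{proof}
Put $s_f(G)=\sum_{\chi\in\widehat G}\min(1,v(\chi(f)))$; this depends only on $f$ modulo $p$. By Proposition \ref{flats}(iii), \eqref{flatsize} and Lemma \ref{count}, the number of $\chi\in\widehat G$ with $v(\chi(f))\ge1$ is negligible. By Proposition \ref{flats}(ii), the left side is therefore $\approx s_f$. The same count, applied to a product $ff'$, shows that $s_{ff'}\approx s_f+s_{f'}$. Modulo $p$, the element $f$ is a product of factors $\gamma-1$ and of an element of $\Sigma$. So two cases remain.

If $f=\gamma-1$, where $\gamma$ generates the line $H$, then $s_f(G)=|G|(n_H+1)p^{-n_H}$, because the product of the $1-\zeta$ over the $p^n$-th roots of unity $\zeta\neq1$ is $p^n$.

Suppose that $f\in\Sigma$. By Proposition \ref{flats}(iii) there are a finite set $\cH$ of planes and an integer $k_0$ such that $v(\chi(f))<1$ as soon as $|\chi(H)|\ge p^{k_0}$ for all $H\in\cH$. Now
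$$\chi(f)^{p^k}\equiv\chi^{p^k}(f)\pmod p.$$
Hence, for $k\ge0$, we have $v(\chi(f))<p^{-k}$ as soon as $|\chi(H)|\ge p^{k_0+k}$ for all $H\in\cH$. It follows that every $\chi$ satisfies
$$\min(1,v(\chi(f)))\le p^{k_0}\sum_{H\in\cH}|\chi(H)|^{-1}.$$
The group $\Z/p^m\times\Z/p^n$, $m\le n$, has at most $p^{k+\min(k,m)}$ characters of order $p^k$. With $m=m_H$ and $n=n_H$, the mean of $|\chi(H)|^{-1}$ over $\widehat G$ is thus at most
$$p^{-m-n}\sum_{k=0}^np^{\min(k,m)}\le(2+n-m)\,p^{-n}\le2\eps_H(G).$$
So $s_f$ is negligible.
\end{proof}

It is convenient to extend scalars. Given $G$, let $\cO$ be the ring of integers of a finite extension of $\Q_p$ which contains the $|G|$-th roots of unity and whose residue field has more than $|G|$ elements. Put $R=\cO[G]$, and normalize the length of $\cO$-modules by $\len(\cO/a\cO)=v(a)$. Then $t_X(G)$ is the length of the $\cO$-torsion submodule $X_R^\tor$ of $X_R=X\otimes_\La R$. We shall use three facts about $R$.

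\begin{itemize}
\item[(a)] If $e\in R[1/p]$ is idempotent and $\theta\in R$, then $\len(eR/\theta eR)=\sum_{\chi(e)=1}v(\chi(\theta))$. Both sides are the valuation of the determinant of $\theta$ on $eR$.
\item[(b)] Every ideal $\fb$ of $R$ contains an element $\theta$ with $\chi(\theta)\cO=\chi(\fb)$ for all $\chi\in\widehat G$. Indeed, if $\pi$ is a uniformizer, it suffices to avoid at most $|G|$ proper subspaces of $\fb/\pi\fb$.
\item[(c)] If the flat $Z$ defined by $(H,\eta)$ meets $\widehat G$, put $N_Z=\sum_{h\in H_G}\eta(h)^{-1}h\in R$. For $\chi\in\widehat G$, the value $\chi(N_Z)$ is $|H_G|$ if $\chi\in Z$, and $0$ otherwise.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{growth}(ii) in the elementary case]
Let $X=\La/f^k\La$ with $f$ prime. There are three cases.\smallskip

(1) If $f=p$, then $t_X(G)=k|G|$.\smallskip

(2) Let $f=\Phi(\gamma)$, where $\Phi=\Phi_{p^j}$ and $\gamma$ generates the line $H$. The only parameter that can be non-zero is $\lambda_H=(k-1)\deg\Phi$. Put $n=n_H$. Since $\Zp[G]$ is free over $\Zp[H_G]$, the group $X_U$ is a sum of $|G|p^{-n}$ copies of $Y_n=\Zp[z]/(z^{p^n}-1,\Phi^k)$. For $n\ge j$, write $z^{p^n}-1=\Phi\Psi_n$. Multiplication by $\Phi$ gives an exact sequence
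$$0\to\Zp[z]/(\Psi_n,\Phi^{k-1})\to Y_n\to\Zp[z]/(\Phi)\to0,$$
whose last term is torsion-free. At a root $\zeta$ of $\Phi$ we have $\Psi_n(\zeta)=p^n/(\zeta\Phi'(\zeta))$. The first term therefore has length $\lambda_Hn+O(1)$. So $\len Y_n^\tor=\lambda_Hn+O(1)$ for all $n\ge0$, as required.\smallskip

(3) Let $f$ be any other prime. By Proposition \ref{flats}(ii), its zeros form a finite union of flats $Z$ with $f_Z=0$. These have codimension at least $2$, since $f$ is not cyclotomic. Let $e_0\in R[1/p]$ be the idempotent of the zeros of $f$ in $\widehat G$, and put $e_1=1-e_0$. Then $X_R^\tor=(R\cap e_1R)/f^kR$, and $f^kR=f^ke_1R$. By (a),
$$t_X(G)=k\sum_{\chi\in\widehat G,\ \chi(f)\ne0}v(\chi(f))\ -\ \len\big(e_1R/(R\cap e_1R)\big).$$
By Lemma \ref{sums} it remains to see that the last term is negligible. We have
$$e_1R/(R\cap e_1R)\simeq R/\big((R\cap e_0R)+(R\cap e_1R)\big)\simeq e_0R/(R\cap e_0R).$$
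The ideal $R\cap e_0R$ contains the $N_Z$. Choose $\theta$ in it as in (b). By (a), (c) and \eqref{flatsize}, the length in question is at most
$$\sum_{\chi(e_0)=1}v(\chi(\theta))\le\sum_Z(G:H(Z)_G)\log_p|H(Z)_G|,$$
which is negligible by Lemma \ref{count}.
\end{proof}

\subsection{Annihilators of the torsion and proof of the theorem}

A pseudo-null module can have infinite coinvariants, so the passage to the general case is not formal. It takes four lemmas. We fix a presentation $X=\La^a/M\La^b$.

\begin{Lem}\label{ann}
Let $Z$ be a flat and $\Delta$ a minor of $M$ of size $r=\rk M_Z$. If $N\in R$ satisfies $\chi(N)=0$ for all $\chi\in\widehat G\setminus Z$, then $N\Delta$ annihilates $X_R^\tor$.
\end{Lem}

\begin{proof}
We may assume that $\Delta=\det B$, where $B$ is the upper left $r\times r$ block of $M$. Let $M_1$ consist of the first $r$ columns of $M$. Let $x\in R^a$ represent a torsion element, let $x'$ consist of its first $r$ coordinates, and put
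$$y=\Delta x-M_1\operatorname{adj}(B)\,x'.$$
Each coordinate of $y$ is zero or a minor of size $r+1$ of the matrix $(M\,|\,x)$. For $\chi\in Z\cap\widehat G$, the vector $\chi(x)$ lies in the column space of $\chi(M)$ over $\overline\Q_p$, which has dimension at most $r$. So $\chi(y)=0$. Thus all characters of $G$ vanish on $Ny$, whence $Ny=0$ and $N\Delta x\in MR^b$.
\end{proof}

\begin{Lem}\label{sigma}
Let $g\in\Sigma$. If multiplication by $g$ on $X$ factors through a noetherian module $X'$, then $t_X-t_{X'}$ is bounded above by a negligible function.
\end{Lem}

\begin{proof}
Let $Y$ be the submodule of $X_R^\tor$ killed by $g$. It contains the kernel of $X_R^\tor\to (X'_R)^\tor$, so it suffices to show that $\len Y$ is negligible.

Let $\fb$ be the annihilator of $Y$ in $R$, and choose $\theta\in\fb$ as in (b). As $\fb$ contains a power of $p$, the element $\theta$ is invertible in $R[1/p]$ and acts injectively on $X_R/X_R^\tor$. Hence $X_R^\tor/\theta X_R^\tor$ embeds in $X_R/\theta X_R$. The kernel and cokernel of $\theta$ on the finite module $X_R^\tor$ have the same length. By (a), we obtain
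$$\len Y\le\len(X_R/\theta X_R)\le a\sum_{\chi\in\widehat G}v(\chi(\theta)).$$

Since $g\in\fb$, we have $v(\chi(\theta))\le v(\chi(g))$. By Lemma \ref{sums}, the characters with $\chi(g)\ne0$ make a negligible contribution.

The other characters lie in finitely many flats $Z_0$ of codimension $2$, by Proposition \ref{flats}(iii). Apply Proposition \ref{flats}(i) to $M$ and to each $Z_0$. This gives an integer $c$ and finitely many pairs $(Z,\Delta)$, independent of $G$, with $Z$ of codimension at least $2$. By Lemma \ref{ann}, $N_Z\Delta\in\fb$. So each zero $\chi\in\widehat G$ of $g$ lies in one of these $Z$ and satisfies $v(\chi(\theta))\le c+\log_p|H(Z)_G|$. The zeros therefore contribute at most
$$a\sum_Z(G:H(Z)_G)\big(c+\log_p|H(Z)_G|\big),$$
which is negligible by Lemma \ref{count}.
\end{proof}

\begin{Lem}\label{avoid}
An ideal $\q$ of $\La$ which is contained in no $\m_H$ meets $\Sigma$.
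\end{Lem}

\begin{proof}
Choose $f\in\q\setminus p\La$. It lies in only finitely many $\m_H$, and by prime avoidance some $f'\in\q$ lies in none of these. For any line $H$, the image of $Q(f,f')$ in the domain $\F_{p^2}[[\Ga/H]]$ is $(\alpha f+\beta f')(\alpha^pf+\beta^pf')$, where $\alpha,\beta$ is a basis of $\F_{p^2}$ over $\F_p$. Neither factor is zero, since $f$ and $f'$ do not both vanish in $\La/\m_H=\F_p[[\Ga/H]]$. So $Q(f,f')\in\q\cap\Sigma$.
\end{proof}

\begin{Lem}\label{pseudo}
If $\varphi:X\to X'$ is a pseudo-isomorphism, then $t_X\approx t_{X'}$.
\end{Lem}

\begin{proof}
Filtering the kernel and the cokernel, we may assume that one of them is zero and the other is $\La/\q$, with $\q$ a prime of height at least $2$. By Lemma \ref{avoid}, either $\q$ meets $\Sigma$ or $\q=\m_H$ for a line $H$.

In the first case $\Sigma^{-1}\varphi$ is an isomorphism. So there are $\varphi':X'\to X$ and $g\in\Sigma$ with $\varphi'\varphi=g$ and $\varphi\varphi'=g$, and Lemma \ref{sigma} applies in both directions.

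In the second case, the $U$-module $\La/\q=\F_p[[\Ga/H]]$ is a sum of $(G:H_G)$ copies of $\F_p[[U/(U\cap H)]]$. Since $U\cap H\simeq\Zp$, Shapiro's lemma shows that $H_0(U,\La/\q)$ and $H_1(U,\La/\q)$ have length $(G:H_G)$. So $X_U\to X'_U$ has finite kernel and cokernel, of negligible length. The induced map on torsion submodules has the same kernel, and its cokernel embeds in that of $X_U\to X'_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
(i) Apply Proposition \ref{flats}(i) with $Z_0=\widehat\Ga$. For $\chi\in\widehat G$, take a pair $(Z,\Delta)$ with $\chi\in Z$ and $v(\chi(\Delta))\le c$. Let $e_\chi$ be the idempotent of $\chi$. By Lemma \ref{ann}, the element $|G|e_\chi\Delta=\chi(\Delta)|G|e_\chi$ annihilates $X_R^\tor$. Hence so does $p^c|G|e_\chi$, and we sum over $\chi$.

(ii) By Theorem \ref{structure}, Lemma \ref{pseudo} and the elementary case, it remains to show that $t_P\approx0$ for a reflexive module $P$. The $g\in\La$ such that multiplication by $g$ on $P$ factors through a free module of finite rank form an ideal $\q$. Each localization $P_{\m_H}$ is reflexive over a regular local ring of dimension $2$, hence free. So $\q$ is contained in no $\m_H$, and it meets $\Sigma$ by Lemma \ref{avoid}. Since $t_{X'}=0$ for $X'$ free, Lemma \ref{sigma} completes the proof.
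\end{proof}

The correction $k_i^*=k_i-1$ in Definition \ref{param} can be read off from the ranks.

\begin{Sco}\label{rank}
Let $\rho$ be the $\La$-rank of $X$. Write the characteristic power series of its $\La$-torsion submodule as $p^\mu F$, and put $l_0=\sum_H\ord_HF$. Then $\sum_H\lambda_H=l_0-r$, where $r$ is determined by
$$\rk_{\Zp}X_{\Ga^{p^n}}=\rho\,p^{dn}+r\,p^{(d-1)n}+O\big(p^{(d-2)n}\big).$$
\end{Sco}

\begin{proof}
The rank is the sum of $a-\rk\chi(M)$ over the $\chi$ of order dividing $p^n$. Use Proposition \ref{flats}(i). The summand is $\rho$ outside finitely many flats of codimension $1$. On a flat of codimension $1$ belonging to the cyclotomic prime $\Phi(\gamma)$, it is $\rho+\#\{i:(f_i)=(\Phi(\gamma))\}$ outside finitely many flats of codimension $2$. There are $\deg\Phi$ flats belonging to this prime. For large $n$, each contains $p^{(d-1)n}$ of our characters, and two distinct flats of codimension $1$ share $O(p^{(d-2)n})$ of them. So $r$ is the sum of the degrees of the cyclotomic $f_i$, which equals $l_0-\sum_H\lambda_H$.
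\end{proof}

\section{Applications to the arithmetic of $\Z_p^d$-extensions}

From now on $K$ is a number field and $\Ga=\Gal(K_\infty/K)$. We write $L$ for the fixed field of $U$, so that $G=\Gal(L/K)$, and we regard functions of $L$ as functions of $G$.

\subsection{Tate--Shafarevich groups}

Let $A$ be an abelian variety over $K$, and put $W=A[p^\infty]$. The Selmer group
$$\Sel(L)=\ker\Big(H^1(L,W)\to\prod_wH^1(L_w,A)\Big)$$
is cofinitely generated over $\Zp$. It is an extension of $\Sha(A/L)[p^\infty]$ by the divisible group $A(L)\otimes\Q_p/\Zp$. So $\Sel(L)$ and $\Sha(A/L)[p^\infty]$ have the same finite quotient by their maximal divisible subgroups, and we denote its order by $p^{x(L)}$. Let $X$ be the Pontryagin dual of $\Sel(K_\infty)=\varinjlim\Sel(L)$.

\begin{Th}\label{sha}
Suppose that $A$ has good ordinary reduction at every prime of $K$ that ramifies in $K_\infty$. Then $X$ is a noetherian $\La$-module and, if $\mu$ and $\lambda_H$ are its parameters,
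$$x(L)\ \approx\ [L:K]\,\Big(\mu+\sum_H\lambda_H\,n_H\,p^{-n_H}\Big).$$
\end{Th}

We need a form of the control theorem that is uniform in $L$. It rests on two lemmas.

\begin{Lem}\label{coh}
Let $D\simeq\Z_p^r$ with $r\ge1$. Let $B$ be a discrete $p$-primary $D$-module, cofinitely generated over $\Zp$, such that $B^V$ is finite for every open subgroup $V$ of $D$. There is a constant $C$ such that, for all $V$ and all $i\ge0$,
$$\len H^i(V,B)\le C\big(1+\log_p(D:V)\big).$$
If $r=1$, these lengths are bounded for $i\ge1$.
\end{Lem}

\begin{proof}
Let $N$ be the dual of $B$, generated over $\Zp$ by $a$ elements, and let $I_V$ be the ideal of $\Zp[[D]]$ generated by the $\sigma-1$ with $\sigma\in V$. As $N_V$ is finite, Theorem \ref{growth}(i) gives $qN\subset I_VN$ with $q=p^c(D:V)$. By the Cayley--Hamilton theorem, $q^a\in I_V+\operatorname{Ann}N$. So $q^a$ annihilates $H_i(V,N)$, which is the dual of $H^i(V,B)$. The Koszul complex shows that $H_i(V,N)$ is generated over $\Zp$ by at most $2^ra$ elements. This proves the inequality.

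If $r=1$, the groups vanish for $i\ge2$. For a generator $\sigma$ of $V$, the map $\sigma-1$ has finite kernel on $B$, so it is surjective on $B_{\rm div}$. Thus $H^1(V,B)=B/(\sigma-1)B$ is a quotient of $B/B_{\rm div}$.
\end{proof}

For a place $w$ of $L$, choose a place of $K_\infty$ above it, and let $\cK_w$ be the kernel of $H^1(L_w,A)[p^\infty]\to H^1(K_{\infty,w},A)$.

\begin{Lem}\label{local}
Under the hypothesis of Theorem \ref{sha}, the sum $\sum_w\len\cK_w$ is finite and negligible.
\end{Lem}

\begin{proof}
Let $\p$ be a place of $K$ with decomposition group $D\subset\Ga$. There are $(G:D_G)$ places $w$ above $\p$. If $D=1$, as is the case for archimedean places, then $\cK_w=0$. So assume $D\ne1$.

Suppose first that $\p$ is unramified in $K_\infty$. Then $\cK_w$ lies in $H^1(L_w^{\rm nr}/L_w,A(L_w^{\rm nr}))$. This group is isomorphic to the $H^1$ of the residue field with values in the component group of the Néron model at $\p$ (cf.\ \cite[I.3.8]{Mi}). Its order is bounded independently of $L$, and it is trivial if the reduction is good. By Lemma \ref{count}, these places make a negligible contribution.

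Suppose now that $\p$ is ramified, so that $\p\mid p$. Put $F=L_w$ and $V=D\cap U$, and let $k$ and $k_\infty$ be the residue fields of $F$ and $K_{\infty,w}$. Let $\widetilde A$ be the reduction of $A$ and $\widehat A$ its formal group. We have an exact sequence $0\to W^+\to W\to W^-\to0$, with $W^+=\widehat A[p^\infty]$ and $W^-=\widetilde A(\bar k)[p^\infty]$, both of corank $\dim A$. Put $B=\widetilde A(k_\infty)[p^\infty]$.

By local duality, $H^2(F,T_pW^+)$ is dual to the group of $p$-primary $k$-points of the dual of $\widetilde A$. Isogenous varieties over $k$ have equally many points, so this group is finite of order $|B^V|$. Since $H^0(F,W^+)$ is finite too, the Euler characteristic formula shows that $H^1(F,W^+)$ has corank $[F:\Q_p]\dim A$. Its maximal divisible subgroup is therefore $\widehat A(F)\otimes\Q_p/\Zp$, and this subgroup has index $|H^2(F,T_pW^+)|=|B^V|$. As $\widehat A(F)$ has finite index in $A(F)$, its image in $H^1(F,W)$ is $A(F)\otimes\Q_p/\Zp$. We thus get a map
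$$H^1(F,A)[p^\infty]=H^1(F,W)/\big(A(F)\otimes\Q_p/\Zp\big)\longrightarrow H^1(F,W^-)$$
whose kernel has order at most $|B^V|$. This map commutes with restriction, so it sends $\cK_w$ into $H^1(V,B)$. Hence
$$\len\cK_w\le\len H^0(V,B)+\len H^1(V,B).$$
If $D$ has rank $1$, the inertia group is open in $D$. Then $k_\infty$ and $B$ are finite, and the right side is bounded. If $D$ has rank at least $2$, the right side is $O(1+\log_p|D_G|)$ by Lemma \ref{coh}. In both cases the sum over $w\mid\p$ is negligible by Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sha}]
Put $B=A(K_\infty)[p^\infty]$, and let $\Sel'(L)$ be the inverse image of $\Sel(K_\infty)$ in $H^1(L,W)$. By inflation and restriction, the map $\Sel'(L)\to\Sel(K_\infty)^U$ has kernel $H^1(U,B)$, and its cokernel embeds in $H^2(U,B)$. By Lemma \ref{coh}, the lengths of these groups are bounded if $d=1$, and are $O(1+\log_p|G|)$ if $d\ge2$. They are negligible by Lemma \ref{count} with $D=\Ga$. Moreover $\Sel'(L)/\Sel(L)$ embeds in $\prod_w\cK_w$.

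By Lemma \ref{local} and duality, the map $X_U\to\Sel(L)^\vee$ therefore has finite kernel and cokernel, of negligible length. For $U=\Ga$, Nakayama's lemma shows that $X$ is noetherian. Passing to torsion submodules gives $x(L)\approx t_X(G)$, and Theorem \ref{growth} applies.
\end{proof}

\subsection{Class groups with prescribed ramification and splitting}

Let $S$ and $T$ be disjoint finite sets of places of $K$. Let $\mathcal C_S^T(L)$ be the Galois group of the maximal abelian pro-$p$-extension of $L$ that is unramified outside $T$ and completely split above $S$. For the cyclotomic $\Zp$-extension, these are the groups studied in \cite{Ja}. For $S=T=\emptyset$ we get the $p$-class group of $L$.

\begin{Th}\label{class}
There is a noetherian $\La$-module $Y$ such that $\mathcal C_S^T(L)^\tor\simeq Y_U^\tor$ for all $L$. Consequently $\mathcal C_S^T(L)^\tor$ is annihilated by $p^c[L:K]$ for a fixed $c$, and $x(L)=\len\mathcal C_S^T(L)^\tor$ satisfies \eqref{main} with the parameters of $Y$.
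\end{Th}

\begin{proof}
The construction is that of Kataoka \cite[\S3]{Ka}. Let $\Pi$ consist of $S$, $T$ and the places above $p$ and $\infty$. Let $\cG$ be the Galois group of the maximal extension of $K$ unramified outside $\Pi$, and let $\cG_L$ and $\cG_\infty$ be the subgroups fixing $L$ and $K_\infty$. For $\p\in\Pi\setminus T$, let $J_\p\subset\cG$ be a decomposition group if $\p\in S$, and an inertia group otherwise. Consider the sum of the augmentation maps
$$\mathcal P=\Zp[[\cG]]\oplus\bigoplus_{\p\in\Pi\setminus T}\Zp[[\cG/J_\p]]\longrightarrow\Zp.$$
Let $\mathcal B$ be its kernel, and put $Y=\mathcal B_{\cG_\infty}$. We have an exact sequence
$$H_1(\cG_L,\mathcal P)\to H_1(\cG_L,\Zp)\to Y_U\to\mathcal P_{\cG_L}.$$
The last term is free of finite rank over $\Zp$. Decompose each $\cG/J_\p$ into its finitely many $\cG_L$-orbits and apply Shapiro's lemma. The cokernel of the first map is then the quotient of the maximal abelian pro-$p$ quotient of $\cG_L$ by the images of the groups $\cG_L\cap\sigma J_\p\sigma^{-1}$. This is $\mathcal C_S^T(L)$, which proves the isomorphism. By class field theory $Y_\Ga$ is finitely generated over $\Zp$, so the compact module $Y$ is noetherian.
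\end{proof}

\subsection{Particular families of layers}

In this subsection $x(L)$ is the function of Theorem \ref{sha} or that of Theorem \ref{class}. We put $\lambda=\sum_H\lambda_H$. For $L=K_n$ all the $n_H$ equal $n$, and \eqref{depth} gives:

\begin{Cor}\label{standard}
We have $x(K_n)=\mu\,p^{dn}+\lambda\,n\,p^{(d-1)n}+O(p^{(d-1)n})$.
\end{Cor}

For class numbers this is the formula of Cuoco and Monsky. For Tate--Shafarevich groups, Scholium \ref{rank} shows that $\lambda=l_0-r$, where $r$ is the coefficient of $p^{(d-1)n}$ in the corank of $\Sel(K_n)$. This is the counterpart of the subtraction of the Mordell--Weil rank from $\lambda$ in the case $d=1$. The corollary applies in particular to every elliptic curve over $\Q$ with good ordinary reduction at $p$, over the $\Z_p^2$-extension of every imaginary quadratic field.

For a general layer, \eqref{depth} and the inequality $np^{-n}\le(e+1)p^{-e}$ for $n\ge e$ give:

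\begin{Cor}
There is a constant $C$ such that, for all $e\ge0$ and all finite layers $L\supset K_e$,
$$\Big|\frac{x(L)}{[L:K]}-\mu\Big|\le C\,\frac{e+1}{p^e}.$$
In particular $x(L)/[L:K]$ is bounded on the set of all finite subextensions of $K_\infty/K$.
\end{Cor}

Take class numbers, and for $K_\infty$ the compositum of the $\Zp$-extensions of $K$. The last assertion then bounds $x(L)/[L:K]$ on all layers of all $\Zp$-extensions at once. In the limit it gives back the theorem of Babaĭcev and Monsky.

Finally, the full strength of Definition \ref{negl} describes how Iwasawa's formula varies with the $\Zp$-extension. For a continuous surjection $\psi:\Ga\to\Zp$, let $K_n^\psi$ be the fixed field of $\psi^{-1}(p^n\Zp)$, and write $\psi(H)=p^{a_H}\Zp$ when $\psi(H)\ne0$.

\begin{Cor}
There are finite sets $\cH_1$ of lines and $\cH_2$ of planes, and a constant $C$, with the following property. For every $\psi$ that vanishes on no member of $\cH_1\cup\cH_2$, and for every $n\ge0$,
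$$\Big|x(K_n^\psi)-\mu p^n-\sum_{H\in\cH_1}\lambda_H\,p^{a_H}\max(n-a_H,0)\Big|\le C\Big(\sum_{H\in\cH_1}p^{a_H}+(n+1)\sum_{H\in\cH_2}p^{a_H}\Big).$$
\end{Cor}

\begin{proof}
Take the lines and planes that occur in the main term or in the error term of \eqref{main}. Here $G$ is cyclic of order $p^n$, so $m_H=0$ and $n_H=\max(n-a_H,0)$.
\end{proof}

\section{Appendix: a theorem of Monsky}

We prove Proposition \ref{flats}. It rests on the following result, which goes back to Monsky \cite{Mo1}.

\begin{Th}\label{monsky}
Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$, and let $f\in\cO[[\Ga]]$ be not divisible by $\pi$. Then the set $E$ of $\chi\in\widehat\Ga$ with $v(\chi(f))\ge1$ is contained in a finite union of flats of codimension $1$.
\end{Th}

The statement also holds when $\Ga$ is trivial, since $E$ is then empty.

\begin{proof}
Suppose not. For $\gamma\ne1$, the $\chi$ with $\chi(\gamma)=1$ form a finite union of flats of codimension $1$. So there is an ultrafilter on $E$ containing the set $\{\chi\in E:\chi(\gamma)\ne1\}$ for every $\gamma\ne1$. Limits and the words ``almost all'' refer to this ultrafilter. For each $\gamma\ne1$, the order of $\chi(\gamma)$ tends to infinity.

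Take a basis $\gamma_1,\dots,\gamma_d$ of $\Ga$, numbered so that $\chi(\gamma_1)$ generates $\chi(\Ga)$ for almost all $\chi$. For $i\ge2$, write $\chi(\gamma_i)=\chi(\gamma_1)^{b_i(\chi)}$, and let $b_i$ be the limit of $b_i(\chi)$ in the compact space $\Zp$. Replace $\gamma_i$ by $\gamma_i\gamma_1^{-b_i}$. The subgroup $\Ga'$ generated by $\gamma_2,\dots,\gamma_d$ now satisfies $|\chi(\Ga')|/|\chi(\Ga)|\to0$. Repeat the construction in $\Ga'$, and so on. Since $v(\zeta-1)=1/(p^k-p^{k-1})$ for $\zeta$ of order $p^k>1$, we obtain a basis for which the numbers $w_i=v(\chi(\gamma_i)-1)$ satisfy
$$w_i\to0\quad(1\le i\le d),\qquad w_i/w_{i+1}\to0\quad(1\le i<d).$$

Put $T_i=\gamma_i-1$. Among the monomials $T_1^{a_1}\cdots T_d^{a_d}$ having a unit coefficient in $f$, take the one with $a_d$ minimal, then $a_{d-1}$ minimal, and so on. Then
$$f=u\,T_1^{a_1}\cdots T_d^{a_d}+\sum_{i=1}^dh_i\,T_i^{a_i+1}T_{i+1}^{a_{i+1}}\cdots T_d^{a_d}+\pi h_0,$$
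with $u\in\cO^\times$ and $h_i\in\cO[[\Ga]]$. For almost all $\chi$ we have $\sum_ja_jw_j<v(\pi)$, and $\sum_{j<i}a_jw_j<w_i$ for each $i$. At such a $\chi$ the first term has strictly smaller valuation than all the others. So $v(\chi(f))=\sum_ja_jw_j<1$, which contradicts $\chi\in E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flats}]
(i) We use descending induction on the codimension of $Z_0$. Choose a minor $\Delta$ of size $\rk M_{Z_0}$ with $\Delta_{Z_0}\ne0$. Divide $\Delta_{Z_0}$ by the largest possible power of a uniformizer and apply Theorem \ref{monsky}. It follows that $v(\chi(\Delta))$ is bounded on $Z_0$ outside finitely many flats of larger codimension contained in $Z_0$. We take the pair $(Z_0,\Delta)$ together with the pairs given by induction for these flats.

(ii) Apply (i) to $Z_0=\widehat\Ga$ and the matrix $(f)$. Each pair is either $(Z,1)$ with $f_Z=0$, or $(Z,f)$.

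(iii) The first assertion is Theorem \ref{monsky}. Let $Z$ be one of the flats of codimension $1$ that it provides, and put $H=H(Z)$. The reduction of $f_Z$ modulo a uniformizer is the image of $f$ in $\La/\m_H$. If $f\in\Sigma$, this image is non-zero, and we apply Theorem \ref{monsky} again, to $f_Z$.
\end{proof}

{\small
\begin{thebibliography}{Mo2}
\bibitem[Ba]{Ba} V.~A. Babaĭcev, {\it On the boundedness of Iwasawa's $\mu$-invariant}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf44} (1980).
\bibitem[Bo]{Bo} N. Bourbaki, {\it Algèbre commutative}, Chapitre VII, Hermann, 1965.
\bibitem[Co]{Co} C. Cornut, {\it Mazur's conjecture on higher Heegner points}, Invent. Math. {\bf148} (2002), 495--523.
\bibitem[Cu]{Cu} A.~A. Cuoco, {\it The growth of Iwasawa invariants in a family}, Compositio Math. {\bf41} (1980), 415--437.
\bibitem[CM]{CM} A.~A. Cuoco and P. Monsky, {\it Class numbers in $\Z_p^d$-extensions}, Math. Ann. {\bf255} (1981), 235--258.
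\bibitem[Gr1]{Gr1} R. Greenberg, {\it The Iwasawa invariants of $\Gamma$-extensions of a fixed number field}, Amer. J. Math. {\bf95} (1973), 204--214.
\bibitem[Gr2]{Gr2} R. Greenberg, {\it Iwasawa theory for elliptic curves}, Lecture Notes in Math. {\bf1716}, Springer, 1999, 51--144.
\bibitem[Iw]{Iw} K. Iwasawa, {\it On $\Gamma$-extensions of algebraic number fields}, Bull. Amer. Math. Soc. {\bf65} (1959), 183--226.
\bibitem[Ja]{Ja} J.-F. Jaulent, {\it Généralisation d'un théorème d'Iwasawa}, J. Théor. Nombres Bordeaux {\bf17} (2005), 527--553.
\bibitem[Ka]{Ka} T. Kataoka, {\it Construction of Galois modules describing ideal class groups and applications to Iwasawa theory}, arXiv:2610.29071 (2026).
\bibitem[Le]{Le} J. Lee, {\it Structure of the Mordell--Weil group over the $\Zp$-extensions}, Trans. Amer. Math. Soc. {\bf373} (2020), 2399--2425.
\bibitem[Ma]{Ma} B. Mazur, {\it Rational points of abelian varieties with values in towers of number fields}, Invent. Math. {\bf18} (1972), 183--266.
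\bibitem[Mi]{Mi} J.~S. Milne, {\it Arithmetic Duality Theorems}, Academic Press, 1986.
\bibitem[Mo1]{Mo1} P. Monsky, {\it On $p$-adic power series}, Math. Ann. {\bf255} (1981), 217--227.
\bibitem[Mo2]{Mo2} P. Monsky, {\it Some invariants of $\Z_p^d$-extensions}, Math. Ann. {\bf255} (1981), 229--233.
\bibitem[Va]{Va} V. Vatsal, {\it Special values of anticyclotomic $L$-functions}, Duke Math. J. {\bf116} (2003), 219--261.
\end{thebibliography}}

\end{document}
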